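\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.4in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{THM}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{REM}{Remark}
\newtheorem{DEF}[THM]{Definition}

\def\X{\mathfrak{X}}
\def\A{\mathbb{A}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\G{\mathbb{G}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\I{\mathcal{I}}
\def\k{{\bf k}}
\def\oo{\mathfrak{o}}
\def\lto{\rightsquigarrow}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}
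\title{On deformations of projective varieties to toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in characteristic zero every polarized projective variety of dimension at most three deforms to a (not necessarily normal) polarized toric variety, in a flat family with reduced and irreducible fibers. The base can be taken to be a connected curve with two irreducible components. One component is not enough: in every dimension $n\geq 2$ we construct a normal Cohen--Macaulay variety that lies in no flat projective family, over an irreducible base, with a toric fiber. For graded rings even a connected base is not enough: we construct a normal graded domain of dimension two that cannot be joined to any other graded domain.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
We work over an algebraically closed field $\k$ of characteristic $0$. Varieties are reduced and irreducible, and toric varieties need not be normal. We show that every projective surface and every projective threefold, with arbitrary singularities and polarization, can be deformed through varieties to a toric variety (Theorem \ref{th-main}). We also show that in dimension at least two this is in general impossible over an irreducible base (Theorem \ref{th-irred}).

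Toric degenerations bring convex geometry to bear on varieties that have no torus action; see for example \cite{And, HK}. Kaveh, Manon and Murata \cite{KMM} proved that every polarized variety degenerates to a variety with a torus action of complexity one. They asked whether every polarized variety has a flat deformation, with reduced and irreducible fibers, to a polarized toric variety. The existence problem is raised again in \cite{IL, MB}.

The answer depends on the families allowed. For $\G_m$-equivariant families over $\A^1$, suitably polarized curves are counterexamples \cite[Section 3]{KMM}, \cite{IW}. These examples disappear once the general fiber may vary, because one can move the polarization to a multiple of a point. Likewise, every hypersurface moves in its linear system to a toric hypersurface, as noted in \cite{IL}. Here we treat the question for arbitrary flat families.

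\begin{DEF}\label{def-family}
A \emph{polarized variety} is a projective variety $X$ with an ample line bundle $L$. It is \emph{toric} if it is isomorphic to $(\Proj \k[\Lambda],\O(1))$ for a semigroup $\Lambda\subset \Z_{\geq0}\times\Z^n$ generated by finitely many elements of degree one. A \emph{family} over a $\k$-scheme $B$ of finite type is a flat projective morphism $\X\to B$ with reduced and irreducible fibers, together with a relatively ample line bundle. We say that $(X,L)$ \emph{deforms to a toric variety over $B$} if some family over $B$ has a toric fiber and a fiber isomorphic to $(X,L^{\otimes m})$, for some $m\geq1$.
\end{DEF}

\begin{THM}\label{th-main}
Every polarized variety $(X,L)$ of dimension at most $3$ deforms to a toric variety over a connected curve with at most two irreducible components.
\end{THM}

In the family we construct, the general fiber over the first component is $X$ itself. The theorem applies in particular to rigid surfaces and threefolds. The next result shows that the second component cannot be dispensed with.

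\begin{THM}\label{th-irred}
There is a smooth projectively normal curve $\Gamma\subset\P^N$ with the following properties.
\begin{itemize}
\item[(a)] If a flat family of finitely generated graded algebras over an irreducible base has the homogeneous coordinate ring $\k[\Gamma]$ as a fiber, then no fiber is the graded algebra of an affine semigroup.
\item[(b)] For $n\geq2$ let $X_n=\Proj \k[\Gamma][w_1,\dots,w_{n-1}]$ be the $n$-dimensional cone over $\Gamma$, which is normal and Cohen--Macaulay. If a flat projective morphism with irreducible base has $X_n$ as a fiber, then no fiber is a toric variety, or even a unirational variety.
\end{itemize}
\end{THM}

No polarization is fixed in part (b). If one deforms graded rings, and so preserves the whole Hilbert function, then Theorem \ref{th-main} fails already for curves.

\begin{THM}\label{th-isolated}
There is a normal, finitely generated, positively graded domain $R$, with $\Proj R$ a curve of genus $3$, that has the following property. If a flat family of finitely generated graded domains over a connected base has $R$ as a fiber, then all its fibers are isomorphic to $R$.
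\end{THM}

\subsubsection*{Hilbert schemes}
Hartshorne's proof that the Hilbert scheme is connected \cite{Har} passes through reducible and non-reduced subschemes. Theorem \ref{th-main} concerns the open locus of subvarieties. After a Veronese re-embedding, a variety of dimension at most three lies on an irreducible component of this locus that meets a component containing a toric variety. By Theorem \ref{th-irred}, for no embedding of $X_n$ does a component through $X_n$ contain a toric variety.

\subsubsection*{Khovanskii bases and tropical geometry}
A homogeneous valuation of full rank with a finite Khovanskii basis gives a toric degeneration \cite{And}, and so does a maximal prime cone in a tropicalization \cite{KM}. Kaveh and Manon asked for an embedding of a given projective variety that has such a cone \cite[Problem 1]{KM}. By Theorem \ref{th-irred} and Lemma \ref{lem-limits}, no homogeneous coordinate ring of $X_n$ has such a valuation. The same holds for every variety that lies in a family with $X_n$ over an irreducible base.

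\begin{REM}
We do not know whether Theorem \ref{th-main} holds in dimension four and higher. We also do not know whether there are smooth varieties with the property in Theorem \ref{th-irred}(b).
\end{REM}

\begin{REM}
We use several known constructions. For degenerations to cones see \cite{Pin}. Our passage from a curve to a toric variety is the argument of \cite[Proposition 14]{AKL} and \cite[Proposition 3.1]{KMM}, and Section \ref{sec-obstruction} extends the obstruction in \cite[Proposition 3.2]{KMM}. Contact curves on symmetric determinantal surfaces, and natural deformations of bidouble covers, were studied by Catanese \cite{Cat81, Cat84}. Section \ref{sec-irred} uses a depth argument of Schlessinger \cite{Sch}. It also uses the principle, exploited by Vakil \cite{Vak}, that subvarieties of high degree remember the deformations of the ambient variety.
\end{REM}

\begin{REM}
The last remark of \cite[Section 4]{KMM} proposes a multi-step toric degeneration of normal arithmetically Cohen--Macaulay varieties, obtained by changing the polarization on a cone over a curve. Such a cone has Picard group $\Z$ (see the proof of Theorem \ref{th-irred}), so the divisor used there need not be $\Q$-Cartier.
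\end{REM}

The proofs are arranged as follows. Section \ref{sec-prelim} collects facts about limits and valuations. Section \ref{sec-covers} introduces certain cones over iterated double covers of a curve. Their polarization can be moved freely while the special linear series in their coordinate rings stay fixed, and so they deform to toric varieties. In Section \ref{sec-main} we degenerate every surface and threefold to such a cone, which proves Theorem \ref{th-main}.

Section \ref{sec-obstruction} attaches a divisor class to a rational map to a curve, and shows that this class obstructs toric limits. In Section \ref{sec-rigid} we construct a rigid graded ring for which the obstruction does not vanish, and prove Theorem \ref{th-isolated}. Theorem \ref{th-irred} is deduced in Section \ref{sec-irred}. The appendix contains a Bertini lemma and two facts about the Fermat quartic.

\section{Preliminaries on limits and valuations}\label{sec-prelim}
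A \emph{graded domain} is a finitely generated $\Z_{\geq0}$-graded $\k$-domain $S$ with $S_0=\k$. From now on we do not distinguish a polarization from its positive powers. Thus $\Proj S$ is a polarized variety, and it is unchanged if $S$ is replaced by a Veronese subring. Unless stated otherwise, fibers are taken over closed points.

\subsection{Limits}
Let $X$ and $X'$ be polarized varieties. We write $X\sim X'$ if both are fibers of one family over an irreducible base. We write $X\lto X'$ if moreover the general fiber of the family is isomorphic to $X$.

\begin{lemma}\label{lem-limits}
\begin{itemize}
\item[(a)] If $X\lto X'\lto X''$ then $X\lto X''$.
\item[(b)] If $X\sim X'\lto X''$ then $X\sim X''$.
\item[(c)] If $X\lto X'\sim X''$ then $X$ and $X''$ are fibers of a family over a connected curve with at most two irreducible components.
\end{itemize}
\end{lemma}
\begin{proof}
After taking powers of the polarizations, all fibers of the two given families have the same Hilbert polynomial, and their polarizations are very ample without higher cohomology. Embed them by complete linear systems, and let $\mathcal H$ be the open locus of varieties in the resulting Hilbert scheme. The frame bundle of a family over an irreducible base has an irreducible $\PGL$-stable image in $\mathcal H$. It follows that $X\lto X'$ if and only if $X'$ lies in the closure of the orbit of $X$. Similarly, $X\sim X'$ if and only if both lie in one closed irreducible $\PGL$-stable subset. This gives (a) and (b). Part (c) follows because any two points of a quasi-projective variety lie on an irreducible curve.
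\end{proof}

\subsection{Valuations}\label{subsec-val}
If $v$ is a homogeneous valuation on a graded domain $S$ and $\gr_vS$ is finitely generated, then $\Proj S\lto\Proj\gr_vS$; see \cite[Proposition 5.1]{And} and \cite[Section 1.4]{KMM}. We use this together with the following standard facts.
\begin{itemize}
\item[(V1)] If $s\in S$ is a homogeneous prime element and $v=\ord_s$, then $\gr_vS=(S/sS)[w]$ with $\deg w=\deg s$.
\item[(V2)] A valuation $v$ on $S$ extends to a polynomial ring $S[w]$, with associated graded $(\gr_vS)[w]$.
\item[(V3)] A graded subalgebra $S'\subset S$ that agrees with $S$ outside degree one is finitely generated. Moreover $\gr_vS'\subset\gr_vS$ again agree outside degree one.
\item[(V4)] A subsemigroup of $\Z^n$ is finitely generated if its convex cone is spanned by finitely many of its elements.
\end{itemize}

\subsection{Divisors on curves}\label{subsec-div}
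Let $C$ be a projective curve, reduced and irreducible but possibly singular, of arithmetic genus $g$. We write line bundles on curves additively. A line bundle of degree greater than $2g-2$ has no $H^1$, and a line bundle of degree at least $g$ has a nonzero section.

The scheme $\Div^e(C)$ of effective Cartier divisors of degree $e$ is irreducible. Indeed, adding a parameter to the local equations of a divisor moves it into the smooth locus. So the $e$-th symmetric power of the smooth locus is dense in $\Div^e(C)$.

\section{Cones over iterated double covers}\label{sec-covers}
Let $C$ be a curve as in Section \ref{subsec-div} and let $r\in\{1,2\}$. Fix line bundles $N_1,\dots,N_r$ on $C$ and an integer $d$ such that
\begin{equation}\label{eq-degrees}
d\geq 2g+1,\qquad d\geq 2\deg N_1\geq 2\deg N_r\geq0 .
\end{equation}
For $I\subset\{1,\dots,r\}$ put $N_I=\sum_{i\in I}N_i$, and fix a subspace $V_I\subset H^0(C,N_I)$, with $V_\emptyset=\k$. If $r=2$ we require $V_1V_2\subset V_{12}$, and we also fix a subspace $V\subset V_1$.

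A \emph{parameter} $\theta$ consists of a line bundle $N$ of degree $d$ and sections $b_i\in H^0(C,2M_i)$, where $M_i=N-N_i$. If $r=2$ it also includes a section $c\in H^0(C,2M_2-M_1)$. Let $C_\theta$ be the subscheme of the total space of $\bigoplus M_i$ given by
$$y_1^2=b_1\qquad\text{and, if $r=2$,}\qquad y_2^2=b_2+cy_1 .$$
It is finite and flat of degree $2^r$ over $C$. With $y_I=\prod_{i\in I}y_i$ we have
$$H^0(C_\theta,jN)=\bigoplus_I H^0\big(C,(j-|I|)N+N_I\big)\,y_I .$$
Define a graded subspace $G_\theta$ of the section ring of $(C_\theta,N)$ by
\begin{equation}\label{eq-G}
(G_\theta)_j=\bigoplus_{|I|<j}H^0\big(C,(j-|I|)N+N_I\big)\,y_I\ \oplus\ \bigoplus_{|I|=j}V_I\,y_I .
\end{equation}
If $I$ and $J$ are disjoint then $y_Iy_J=y_{I\cup J}$. Otherwise $y_Iy_J$ is a combination of monomials $y_K$ with $|K|<|I|+|J|$. Hence $G_\theta$ is a subalgebra. It agrees with the section ring in degrees greater than $r$.

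Let $w_1,w_2$ be variables of degree one. If $r=1$ put $S_\theta=G_\theta$. If $r=2$ let $S_\theta\subset G_\theta[w_2]$ be the subalgebra obtained by replacing the summand $V_1y_1$ in degree one with $Vy_1$. Finally put
$$X_\theta=\Proj S_\theta[w_1].$$

\begin{prop}\label{prop-flexible}
If $C_\theta$ is reduced and irreducible, then $X_\theta\sim X'$ for some polarized toric variety $X'$.
\end{prop}
\begin{proof}
We first put all parameters into one irreducible family. Let $N'=N$ if $r=1$, and $N'=2M_2-M_1=N+N_1-2N_2$ if $r=2$. Then $N'$ determines $N$, and by \eqref{eq-degrees} its degree $e$ is at least $d/2>g$. So every possible $N'$ has the form $\O(Z)$ with $Z\in\Div^e(C)$. Since $\deg 2M_i\geq d$, the spaces $H^0(C,2M_i)$ form vector bundles over $\Div^e(C)$. Let $T$ be the total space of their sum. If $r=2$, replace $T$ by $T\times\A^1$, and let $c$ be the canonical section of $\O(Z)$ multiplied by the last coordinate. Then $T$ is irreducible, and every parameter occurs at some point of $T$.

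The summands of \eqref{eq-G} with $|I|<j$ come from line bundles of degree at least $d$. They therefore form vector bundles over $T$, compatibly with base change. The summands with $|I|=j$ do not depend on $\theta$. Thus the rings $S_\theta[w_1]$ are the fibers of a flat graded $\O_T$-algebra. This algebra is finitely generated, because the $G_\theta$ agree with a relative section ring in degrees greater than $r$. Let $T^\circ\subset T$ be the open set where $C_\theta$ is reduced and irreducible. Over $T^\circ$ the $X_\theta$ form a family in the sense of Definition \ref{def-family}. By Lemma \ref{lem-limits}(b) it suffices to find one $\theta\in T^\circ$ for which $X_\theta$ has a toric limit.

Choose a smooth point $p\in C$ and take $N=\O(dp)$. Choose $b_1$ with a simple zero at $p$. If $r=2$, take $b_2=0$ and $c\neq0$. The first double cover is ramified at $p$, and $cy_1$ has odd order at the point above $p$. Hence $C_\theta$ is reduced and irreducible, and its normalization has exactly one point $\tilde p$ above $p$.

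A nonzero element of $(G_\theta)_j$ vanishes at $\tilde p$ to an order between $0$ and $2^rdj$. For $j=1$ both bounds are attained in $H^0(C,N)\subset(G_\theta)_1$: by a section not vanishing at $p$, and by the section with divisor $dp$. By (V4), the value semigroup of $(\deg,\ord_{\tilde p})$ on $G_\theta$ is finitely generated. Taking leading coefficients at $\tilde p$ identifies the associated graded ring with the algebra of this semigroup.

Extend the valuation to $G_\theta[w_1,\dots,w_r]$ by also recording the exponents of the $w_i$, and restrict it to $S_\theta[w_1]$. By (V2) and (V3), the associated graded ring is again a finitely generated semigroup algebra. Its $\Proj$ is a toric limit of $X_\theta$.
\end{proof}

\section{Surfaces and threefolds}\label{sec-main}
The main step in the proof of Theorem \ref{th-main} is the following.

\begin{theorem}\label{th-reduction}
Let $(X,L)$ be a polarized variety of dimension $r+1$, where $r\in\{1,2\}$. Then $X\lto X_\theta$ for some data as in Section \ref{sec-covers}, with $C_\theta$ reduced and irreducible.
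\end{theorem}

We fix a large integer $\ell$ and write $\O(m)=L^{\otimes \ell m}$. We may assume that $\O(1)$ is very ample and that $H^i(X,\O(m))=0$ for all $i,m\geq1$. Let $\delta=\ell^{r+1}L^{r+1}$ be the degree of $\O(1)$.

\subsection{Surfaces}
Let $H=\O(1)$ and $S=\bigoplus_{m\geq0}H^0(X,mH)$. A general $s\in S_1$ defines a reduced and irreducible curve $C$ (Lemma \ref{lem-bertini}). The ring $A=S/sS$ is a subring of the section ring of $(C,H)$, and $A_m=H^0(C,mH)$ for $m\neq1$. The genus of $C$ is $g=\delta/2+O(\ell)$. So \eqref{eq-degrees} holds for
$$N=2H|_C,\qquad N_1=M_1=H|_C,\qquad d=2\delta .$$

By (V1) we have $X\lto\Proj A[y_1]$ with $\deg y_1=1$. A general $b_1\in A_2$ has a simple zero at a smooth point, so the double cover $C_\theta$ is reduced and irreducible. The ring $A[y_1]/(y_1^2-b_1)=A\oplus Ay_1$ embeds in the section ring of $(C_\theta,H)$, so it is a domain. By (V1) again,
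$$\Proj A[y_1]\lto \Proj\,(A\oplus Ay_1)[w_1],\qquad \deg w_1=2 .$$
The part of degree $2j$ in $A\oplus Ay_1$ is $A_{2j}\oplus A_{2j-1}y_1$. This is $(G_\theta)_j$ for $V_1=A_1$. Passing to the second Veronese subring proves Theorem \ref{th-reduction} for $r=1$.

\subsection{A contact curve in a threefold}\label{subsec-contact}
Now let $\dim X=3$ and put $H=\O(4)$. Choose general sections $f_1,f_2,f_3$ of $\O(2)$ and $a_1,a_2$ of $\O(3)$. Consider the maximal minors
$$s=f_1f_3-f_2^2,\qquad p_1=f_1a_2-f_2a_1,\qquad p_2=f_2a_2-f_3a_1$$
of the matrix
$$\begin{pmatrix} f_1&f_2&a_1\\ f_2&f_3&a_2\end{pmatrix}.$$
Let $\Sigma=V(s)$ and $C=V(s,p_1,p_2)$. In $\A^5$ these equations define a quadric of rank three and the cone over a cubic scroll. Both $\Sigma$ and $C$ contain $Q=V(f_1,f_2,f_3)$, which consists of $8\delta$ reduced points in the smooth locus of $X$. By Lemma \ref{lem-bertini}, the surface $\Sigma$ and the curve $C$ are reduced and irreducible. We may assume that $a_1$ does not vanish at any point of $Q$.

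Let $\I\subset\O_\Sigma$ be the ideal of $C$, and put $h=a_2p_1-a_1p_2\in H^0(X,2H)$. Direct computation gives the following identities on $\Sigma$:
\begin{gather}
f_2p_1=f_1p_2,\qquad f_3p_1=f_2p_2,\label{eq-syz}\\
p_1^2=f_1h,\qquad p_1p_2=f_2h,\qquad p_2^2=f_3h.\label{eq-square}
\end{gather}
In particular $\I^2\subset(h)\subset\I$.

\begin{lemma}\label{lem-contact}
\begin{itemize}
\item[(a)] There is an exact sequence
$$0\to\O_X(-7)^{\oplus2}\to\O_X(-5)^{\oplus2}\to\I\to0 .$$
\item[(b)] The sheaf $\I/(h)$ is a line bundle on $C$; denote it by $-M_2$. The multiplication map $(\I/(h))^{\otimes2}\to(h)/h\I\cong\O_C(-2H)$ is a section $\kappa$ of $2M_2-2H$ with divisor $Q$.
\item[(c)] We have $\deg H|_C=64\delta$, $\deg M_2=68\delta$ and $g=62\delta+O(\ell^2)$.
\end{itemize}
\end{lemma}
\begin{proof}
The maps in (a) are given by the generators $p_1,p_2$ and the relations \eqref{eq-syz}. The first map has determinant $s$. So it is injective, and it is an isomorphism outside $\Sigma$. The remaining assertions of (a) and (b) are local on $\Sigma$.

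Where $f_1\neq0$, the cokernel of the first map is free of rank one over $\O_\Sigma$, and $\I=(p_1)$ and $(h)=(p_1^2)$. Both assertions follow there. The same argument applies where $f_3\neq0$. These two open sets cover $\Sigma\setminus Q$.

Near a point of $Q$, trivialize $\O(1)$ and put $u=a_2/a_1$. The functions
$$x=f_1,\qquad y=f_2-uf_1,\qquad z=f_3-2uf_2+u^2f_1$$
are local coordinates on $X$. In these coordinates
$$s=xz-y^2,\qquad p_1=-a_1y,\qquad p_2=-a_1(z+uy),\qquad h=a_1^2z .$$
So $\I=(y,z)$. After an invertible linear change, \eqref{eq-syz} becomes the pair of relations $y\cdot y=x\cdot z$ and $z\cdot y=y\cdot z$. These generate all relations between $y$ and $z$ on $\Sigma$, which proves (a). The curve $C$ is the $x$-axis, and $\I/(h)$ is free over $\O_C$ with generator $y$. Since $y^2=xz$, the section $\kappa$ has a simple zero. This proves (b).

Write $\chi(m)=\chi(X,\O(m))$. By (a),
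$$\chi(\O_C(m))=\chi(m)-\chi(m-4)-2\chi(m-5)+2\chi(m-7)=16\delta m-62\delta+O(\ell^2),$$
where the last term does not depend on $m$. Together with (b) this gives (c).
\end{proof}

We put $N=2H|_C$, $N_1=M_1=H|_C$ and $N_2=N-M_2$. The degrees of $N$, $N_1$, $N_2$ are $128\delta$, $64\delta$, $60\delta$. Since $\delta$ grows like $\ell^3$, condition \eqref{eq-degrees} holds for large $\ell$.

\subsection{Threefolds}
We prove Theorem \ref{th-reduction} for $r=2$ by four successive degenerations. They can be composed by Lemma \ref{lem-limits}(a).

\smallskip\noindent\emph{Step 1.}
Let $S=\bigoplus_{m\geq0} H^0(X,mH)$, $A=S/sS$ and $\bar A=\bigoplus_{m\geq0}H^0(\Sigma,mH)$. Then $A\subset\bar A$, and the two rings agree outside degree one. By (V1), $X\lto\Proj A[y_1]$ with $\deg y_1=1$.

\smallskip\noindent\emph{Step 2.}
Filter $\O_\Sigma$ by the ideals $\I_{2i}=(h^i)$ and $\I_{2i+1}=h^i\I$. This filtration is multiplicative by \eqref{eq-square}. By Lemma \ref{lem-contact}(b), its graded pieces are line bundles on $C$ and all multiplication maps between them are nonzero. It therefore defines a homogeneous valuation on $\bar A$. Put
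\begin{align*}
U_m&=\operatorname{im}\big(H^0(\Sigma,mH)\to H^0(C,mH)\big),\\
U'_m&=\operatorname{im}\big(H^0(\Sigma,\I(mH))\to H^0(C,mH-M_2)\big).
\end{align*}
Then $\gr\bar A=(U\oplus U')[h]$, where $h$ has degree two. The product of $\alpha,\alpha'\in U'$ in this ring is $(\kappa\alpha\alpha')h$.

By Lemma \ref{lem-contact}(a) we have $H^1(\I(mH))=0$ for $m\geq2$. The cokernel of the map defining $U'_m$ embeds in $H^1(\Sigma,(m-2)H)$, which vanishes for $m\geq4$. Finally, $mH-M_2$ has negative degree for $m\leq1$. Hence
\begin{equation}\label{eq-U}
\begin{aligned}
U_m&=H^0(C,mH)&&\text{for } m\neq1,\\
U'_m&=H^0(C,mH-M_2)&&\text{for } m\geq4,\\
U'_m&=0&&\text{for } m\leq1 .
\end{aligned}
\end{equation}
In particular $U$ is a finitely generated algebra and $U'$ is a finite $U$-module. So $\gr\bar A$ is finitely generated. By (V2) and (V3), $\Proj A[y_1]\lto\Proj\,(\gr A)[y_1]$.

\smallskip\noindent\emph{Step 3.}
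Choose general $\beta,b_1\in U_2=H^0(C,2H)$, and put $b_2=\kappa\beta$ and $c=0$. This defines a parameter $\theta$. The divisors of $b_1$ and $b_2$ are reduced, disjoint and contained in the smooth locus of $C$. So $C_\theta$ is reduced and irreducible.

The quotient of $\gr\bar A$ by $h-\beta$ is $U\oplus U'y_2$ with $y_2^2=b_2$. It is a subring of the section ring of $(C_\theta,H)$, so $h-\beta$ is prime. By (V1), the associated graded ring of $\ord_{h-\beta}$ is $(U\oplus U'y_2)[w_2]$ with $\deg w_2=2$. Its part of degree one is $U_1$.

Now restrict $\ord_{h-\beta}$ to $\gr A$. By (V3), the associated graded ring $A'$ is obtained from $(U\oplus U'y_2)[w_2]$ by replacing $U_1$, in degree one, with a subspace $V$. By (V2), $\Proj\,(\gr A)[y_1]\lto\Proj A'[y_1]$.

\smallskip\noindent\emph{Step 4.}
The ring $A'[y_1]/(y_1^2-b_1)=A'\oplus A'y_1$ embeds in a polynomial ring over the section ring of $(C_\theta,H)$. So $y_1^2-b_1$ is prime, and
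$$\Proj A'[y_1]\lto\Proj\,(A'\oplus A'y_1)[w_1],\qquad\deg w_1=2 .$$
We now pass to the second Veronese subring. Put $V_1=U_1$, $V_2=U'_2$ and $V_{12}=U'_3$. Then $V_I\subset H^0(C,N_I)$ and $V_1V_2\subset V_{12}$. Comparing \eqref{eq-G} with \eqref{eq-U}, we find
$$U_{2j}\oplus U_{2j-1}\,y_1\oplus U'_{2j}\,y_2\oplus U'_{2j-1}\,y_1y_2=(G_\theta)_j\qquad\text{for all } j\geq 0 .$$
Therefore the second Veronese subring of $(A'\oplus A'y_1)[w_1]$ is $S_\theta[w_1]$. This proves Theorem \ref{th-reduction}. \qed

\begin{remark}
The nodes of $\Sigma$ are needed for this argument. If $C$ were a complete intersection of two members of $|H|$, the coefficient of $y_1y_2$ in degree one would be $H^0(C,\O_C)$, and this section would be lost when $N$ moves. The nodes make the degree of the corresponding line bundle negative.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th-main}]
In dimensions two and three, combine Theorem \ref{th-reduction}, Proposition \ref{prop-flexible} and Lemma \ref{lem-limits}(c). If $X$ is a curve, we may assume $d=\deg L\geq2g+1$. The family over $\Div^d(X)$ shows that $(X,L)\sim(X,\O(dp))$ for a smooth point $p$. The valuation $(\deg,\ord_p)$ then gives a toric limit, as in the proof of Proposition \ref{prop-flexible}.
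\end{proof}

\section{An obstruction to toric limits}\label{sec-obstruction}
In this section $C$ is a smooth projective curve of positive genus over $\k$. We fix a $\Q$-divisor $D$ on $C$ with the following property:
\begin{equation}\label{eq-star}\tag{$*$}
\deg D>0,\quad\text{and}\quad D\not\sim_\Q(\deg D)\,p\ \text{ for all }p\in C .
\end{equation}
Here $\sim_\Q$ denotes $\Q$-linear equivalence. This property persists over every algebraically closed extension of $\k$. The reason is that $C$ embeds in its Jacobian, and a point of the Jacobian with a nonzero multiple defined over $\k$ is itself defined over $\k$.

Let $(X,L)$ be a polarized variety of dimension $n$ over an algebraically closed field $\Omega\supset\k$. Let $\varphi:X\dashrightarrow C_\Omega$ be a rational map, and let $\tilde X\subset X\times C_\Omega$ be the closure of its graph. Define
$$z(X,\varphi)=\mathrm{pr}_{2*}\big(c_1(\mathrm{pr}_1^*L)^n\cap[\tilde X]\big)\in\Pic(C_\Omega)\otimes\Q .$$
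If $L$ is very ample, this class is the image under $\varphi$ of the intersection of $n$ general hyperplane sections. We say that $X$ has \emph{type $D$} if $z(X,\varphi)$ is a positive multiple of $D$ for some $\varphi$.

\begin{prop}\label{prop-obstruction}
Let $\oo\supset\k$ be a discrete valuation ring. Let $\X$ be a flat projective $\oo$-scheme with a relatively ample line bundle $L$, whose geometric fibers are reduced and irreducible. Let $\varphi:\X\dashrightarrow C_\oo$ be a rational map over $\oo$ that makes the geometric generic fiber of type $D$. Then $\varphi$ restricts to a non-constant rational map on the geometric special fiber.
\end{prop}
\begin{proof}
Let $X_0$ be the special fiber and $n$ its dimension. The local ring of $\X$ at the generic point of $X_0$ is a discrete valuation ring. So $\varphi$ is defined there, and it restricts to a rational map $\varphi_0$ on $X_0$.

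Let $\tilde\X$ be the closure of the graph of $\varphi$. As a cycle, its special fiber is $\tilde X_0+\sum m_iE_i$, where $\tilde X_0$ is the closure of the graph of $\varphi_0$ and each $E_i$ has image of dimension less than $n$ in $X_0$. General intersections of $n$ very ample divisors on $X_0$ miss these images. Hence $c_1(L)^n\cap[E_i]=0$ with rational coefficients.

Specialization of cycles commutes with Chern classes and with proper push-forward \cite[Section 20.3]{Ful}. Therefore $z(X_0,\varphi_0)$ is the specialization of the class $z$ of the generic fiber, and so it is a positive multiple of $D$. If $\varphi_0$ were constant with value $p$, then $z(X_0,\varphi_0)$ would be a multiple of $p$. This contradicts \eqref{eq-star}.
\end{proof}

\section{An isolated graded domain}\label{sec-rigid}
For a graded domain $S$ let $T^1(S)=\Ext^1_S(\Omega_S,S)$. This is a finitely generated graded module, and $T^1(S)_0$ classifies the graded first-order deformations of $S$. If $T^1(S)_0=0$, then every graded deformation of $S$ over $\k[[t]]$ is trivial. To see this, trivialize it modulo successive powers of $t$ and pass to the limit in each degree.

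For the rest of the paper, $C$ is the Fermat quartic $x^4+y^4=z^4$. Let $P\subset C$ consist of the twelve points with $xyz=0$ together with
$$q=(\alpha:\bar\alpha:1),\qquad \bar q=(\bar\alpha:\alpha:1),\qquad\text{where }\alpha,\bar\alpha=\tfrac12(1\pm\sqrt{-7}).$$
The tangent line at each of the twelve points meets $C$ only at that point. The line $x+y=z$ cuts out the divisor $(1:0:1)+(0:1:1)+q+\bar q$. We put $p_0=(0:1:1)$.

\begin{prop}\label{prop-rigid}
There is a $\Q$-divisor $D$ on $C$ that satisfies \eqref{eq-star} and for which the ring
$$R=\bigoplus_{m\geq0}H^0(C,\lfloor mD\rfloor)\,\tau^m\subset\k(C)[\tau]$$
has $T^1(R)_0=0$.
\end{prop}

By \cite{Dem}, $R$ is a normal graded domain of dimension two with $\Proj R=C$. The complement of the vertex in $\Spec R$ is the smooth surface $W=\Spec_C\bigoplus_{m\in\Z}\O(\lfloor mD\rfloor)\tau^m$. We will choose $D$ so that the Hilbert function of $R$ records all linear equivalences among the points of $P$.

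\begin{proof}
\emph{The class of $D$.} For a rational number $\lambda\in[0,1]$ put $E=\sum_{p\in P}p+\lambda q$. The line sections above show that $E\sim_\Q14p_0+\lambda q$. If $E\sim_\Q(14+\lambda)p$ for some $p\in C$, then
$$p-p_0\sim_\Q\tfrac{\lambda}{14+\lambda}(q-p_0).$$
The class $q-p_0$ has infinite order by Lemma \ref{lem-nontorsion}, so different values of $\lambda$ give different points $p$. By the theorems of Faltings and Raynaud \cite{Fal, Ray} (see also \cite{Maz}), a curve of genus at least two meets a subgroup of finite rank in its Jacobian in a finite set. So we can choose $\lambda$ such that $E$ satisfies \eqref{eq-star}.

\smallskip\noindent\emph{The divisor $D$.} Let $\Delta_1,\dots,\Delta_\rho$ be a basis of the group $M$ of principal divisors supported on $P$. Let $\gamma$ be an integer greater than the sum of the absolute values of all their coefficients, and let $K>5\gamma$ be an integer. Put
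$$D=\sum_{i=1}^\rho K^{-i}\Delta_i+\gamma K^{-\rho-1}E .$$
Then $D$ satisfies \eqref{eq-star}. The vectors
$$e_j=\Big(K^j,\ \sum_{i\leq j}K^{j-i}\Delta_i\Big),\qquad 0\leq j\leq\rho,$$
form a basis of $\Z\oplus M$. So do the vectors $e_\rho$ and $e_\rho+e_j$ for $j<\rho$. Let $(m,\Delta)$ be a vector in this second basis. Then $mD-\Delta$ is the sum of two divisors. The first is $m\gamma K^{-\rho-1}E$, whose coefficients on $P$ lie in $[\gamma/K,4\gamma/K]$. The second is supported on $P$ and has coefficients of absolute value less than $\gamma/K$. So all coefficients of $mD-\Delta$ on $P$ lie strictly between $0$ and $1$. We conclude that
\begin{equation}\label{eq-floor}
\lfloor mD\rfloor=\Delta\quad\text{for all $(m,\Delta)$ in a basis of $\Z\oplus M$,}
\end{equation}
and that $D$ has a non-integral coefficient at every point of $P$.

\smallskip\noindent\emph{Rigidity.} Let $R'$ be a graded deformation of $R$ over $\k[\epsilon]/(\epsilon^2)$. It restricts to an equivariant deformation $W'$ of $W$. Since $R$ has depth two, $R'=H^0(W',\O)$. Since $W$ is smooth, $W'$ is described by a cocycle on $C$ with values in the sheaf of derivations of degree zero of $\O_W$.

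Such a derivation has the form $\xi+\psi\,\tau\partial_\tau$, where $\xi$ is a vector field on $C$ and $\psi$ is a rational function that is regular outside $P$. Let $\zeta$ be a local coordinate at a point of $P$ where $D$ has coefficient $a$. The derivation is regular there exactly when $m\psi-\lfloor ma\rfloor\,\xi(\zeta)/\zeta$ is regular for all $m$. Since $a\notin\Z$, this means that both $\psi$ and $\xi(\zeta)/\zeta$ are regular. So the sheaf of derivations is $T_C(-P)\oplus\O_C$.

Consequently there are a first-order deformation $(C',P')$ of the pointed curve $(C,P)$, and a deformation $\mathcal P$ of the trivial line bundle, such that
$$R'_m=H^0\big(C',\O(\lfloor mD\rfloor')\otimes\mathcal P^{\otimes m}\big).$$
Here $\Delta'$ denotes the lift to $C'$ of a divisor $\Delta$ supported on $P$.

For $(m,\Delta)\in\Z\oplus M$, the line bundle $\O(\Delta')\otimes\mathcal P^{\otimes m}$ is trivial on $C$. If $(m,\Delta)$ belongs to the basis in \eqref{eq-floor}, then its nowhere vanishing section on $C$ is an element of $R_m$ and lifts to $R'_m$. So the bundle is trivial on $C'$ for these pairs, and hence for all pairs. Thus $\mathcal P$ is trivial and $\Delta'$ is principal for every $\Delta\in M$. By Lemma \ref{lem-fermat}, the deformation $(C',P')$ is trivial. Hence so is $R'$.
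\end{proof}

\begin{proof}[Proof of Theorem \ref{th-isolated}]
Take the ring $R$ of Proposition \ref{prop-rigid}. Any two points of a connected base are joined by a chain of curves, so we may assume that the base $B$ is a smooth irreducible curve. Let $\mathcal R$ be the family, let $b_0$ be a point with fiber $R$, and let $b\in B$ be arbitrary.

The family is trivial over the completed local ring at $b_0$. The graded isomorphisms between the generic fiber and $R\otimes\k(B)$ form a scheme of finite type over $\k(B)$, which is therefore nonempty. So such an isomorphism exists over a finite extension $F$ of $\k(B)$. Let $\oo\subset F$ be a discrete valuation ring above $b$, with uniformizer $t$. We regard $\mathcal R_\oo$ as a subring of $R\otimes F$.

The element $t$ is prime both in $\mathcal R_\oo$ and in $R\otimes\oo$. It thus defines two integer-valued valuations $v$ and $v_0$ on $R\otimes F$. By Proposition \ref{prop-obstruction}, the special fiber of $\Proj\mathcal R_\oo$ dominates $C$. So the restriction of $v$ to $F(C)$ is centered at the generic point of the special fiber of $C_\oo$. Hence $v=v_0$ on $F(C)$. With $i=v(\tau)-v_0(\tau)$ we get $v=v_0+im$ in degree $m$. It follows that $(\mathcal R_\oo)_m=t^{-im}(R_m\otimes\oo)$ for all $m$. Therefore $\mathcal R_\oo\cong R\otimes\oo$, and the fiber at $b$ is isomorphic to $R$.
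\end{proof}

\section{Families over an irreducible base}\label{sec-irred}
We keep $D$ and $R$ as in Proposition \ref{prop-rigid}, and transfer their properties to rings generated in degree one.

Choose distinct primes $n_1,n_2$ that divide no denominator of $D$. Take them so large that $T^1(R)_\nu=0$ for $\nu\leq-\min(n_1,n_2)$. Let $\tilde R=R[u_1,u_2]$ with $\deg u_i=n_i$. Let $A=\bigoplus_j\tilde R_{mj}$, where $m$ is large and divisible. We may assume that $A$ is generated in degree one and that $mD$ is integral and very ample. Both $\tilde R$ and $A$ are normal Cohen--Macaulay domains of dimension four.

\begin{lemma}\label{lem-veronese}
We have $T^1(A)_\nu=0$ for all $\nu\leq0$.
\end{lemma}
\begin{proof}
The module $T^1(\tilde R)=T^1(R)\otimes\k[u_1,u_2]$ vanishes in degree $0$ and in all sufficiently negative degrees. So it suffices to show that $T^1(A)_\nu=T^1(\tilde R)_{m\nu}$.

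A point of $\Spec\tilde R$ with nontrivial stabilizer in $\G_m$ lies on one of the two $u_i$-axes, or in the closure of one of the orbits in $W$ above $P$. These points form a closed set of codimension three. On its complement, the quotient by $\mu_m$ is \'etale. On a Cohen--Macaulay scheme, $\Ext^1(\Omega,\O)$ does not change when a closed set of codimension three is removed. Hence $T^1(A)=T^1(\tilde R)^{\mu_m}$.
\end{proof}

Present $A$ as a quotient of a polynomial ring on $A_1$. Let $e$ be greater than the degrees of a set of generators of the ideal and of their syzygies. Choose general $f_1,f_2\in A_e$ and put
$$\Gamma=\Proj A/(f_1,f_2).$$
The threefold $\Proj A$ is normal, so $\Gamma$ is a smooth irreducible curve by Bertini's theorem. The ring $A/(f_1,f_2)$ is Cohen--Macaulay. Hence it equals $\k[\Gamma]$ and is normal. For $n\geq1$ put $S_n=\k[\Gamma][w_1,\dots,w_{n-1}]$, with $\deg w_i=1$.

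\begin{lemma}\label{lem-type}
Let $\mathcal S$ be a graded deformation of $S_n$ over $\k[[t]]$. Then the geometric generic fiber of $\Proj\mathcal S$ has type $D$.
\end{lemma}
\begin{proof}
Let $A'=A[w_1,\dots,w_{n-1}]$. By Lemma \ref{lem-veronese}, $T^1(A')_0=0$. Write $A'=\k[\mathbf x]/(g_1,\dots,g_l)$ and $\mathcal S=\k[[t]][\mathbf x]/\mathcal J$, and lift each $g_i$ to a homogeneous element $\tilde g_i\in\mathcal J$. By Nakayama's lemma, the $\tilde g_i$ generate $\mathcal J$ in degrees less than $e$. So $\k[[t]][\mathbf x]/(\tilde g_1,\dots,\tilde g_l)$ is flat in those degrees. Hence the generating syzygies of the $g_i$ lift, and this ring is flat in all degrees. It is a graded deformation of $A'$, so it is trivial. Lifting $f_1$ and $f_2$ as well, we obtain
$$\mathcal S\cong(A'\otimes\k[[t]])/(\tilde f_1,\tilde f_2).$$
Thus the geometric generic fiber $X$ is a complete intersection of two hypersurfaces of degree $e$ in $Y=\Proj (A'\otimes\Omega)$, where $\Omega$ is an algebraic closure of $\k((t))$. It is reduced and irreducible because the special fiber is.

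The linear forms in $R_m\subset A'_1$ define a rational map $\varphi:Y\dashrightarrow C_\Omega$. Its base locus has codimension two, and on the complement $Y^\circ$ we have $\O(1)\cong\varphi^*\O(mD)$. Since $\dim Y=n+2$, the intersection $Z$ of $n+1$ general hyperplane sections is a complete curve contained in $Y^\circ$. Therefore
$$z(Y,\varphi)=\varphi_*\big(c_1(\O(1))\cap[Z]\big)=\deg(Z/C)\cdot mD .$$
This is a positive multiple of $D$, since $z(Y,\varphi)$ has positive degree.

The variety $X$ meets $Y^\circ$, because $\Gamma$ is not contained in the base locus. So the intersection of $X$ with $n$ general hyperplanes lies in $Y^\circ$. It is a proper intersection of $n+2$ Cartier divisors on the Cohen--Macaulay variety $Y$, and their pull-backs to the graph of $\varphi$ meet only over $Y^\circ$. Hence $z(X,\varphi|_X)=e^2z(Y,\varphi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-irred}]
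In part (a) we pass to $\Proj$. In both parts we then have a flat projective morphism $\X\to B$ with a relatively ample line bundle $L$, and a point $b_0$ with the given fiber. Suppose that the fiber at some point $b$ is a unirational variety. After pulling back to the normalization of a curve through $b_0$ and $b$, we may assume that $B$ is a smooth curve. Identify the completed local ring at $b_0$ with $\k[[t]]$. We claim that the fiber over $\Omega=\overline{\k((t))}$ has type $D$. In part (a) this is Lemma \ref{lem-type} with $n=1$.

In part (b), the open set $\{w_1\neq0\}\subset X_n$ is the spectrum of a normal graded domain. So its Picard group is trivial \cite[Corollary 10.4]{Fos}. Its complement is a prime divisor in $|\O(1)|$. Hence $\Pic X_n$ is generated by $\O(1)$, and $L|_{X_n}=\O(a)$ for some $a>0$. Since $S_n$ has depth at least three, $H^1(X_n,\O(j))=0$ for all $j$. In particular, extensions of line bundles to infinitesimal neighborhoods of $X_n$ in $\X$ are unique when they exist.

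At each order, the obstruction to extending $\O(1)$ lies in the vector space $H^2(X_n,\O)$. It is killed by $a$, because $\O(a)$ extends. So it vanishes. By Grothendieck's existence theorem, $\O(1)$ extends over $\k[[t]]$, and the $a$-th power of the extension is $L$. By the vanishing of $H^1$, the section ring of the extension is a graded deformation of $S_n$. The claim now follows from Lemma \ref{lem-type}.

The resulting map $\varphi$ is defined over a finitely generated extension $F$ of $\k(B)$. Extend $\ord_b$ to a discrete valuation of $F$ and apply Proposition \ref{prop-obstruction}. After an extension of the ground field, the fiber at $b$ has a non-constant rational map to a curve of genus three. This is impossible for a unirational variety.
\end{proof}

\section{Appendix: A Bertini lemma and the Fermat quartic}\label{sec-appendix}
The first lemma is a standard form of Bertini's theorem.

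\begin{lemma}\label{lem-bertini}
Let $X$ be a projective variety and $\mathcal E$ a sum of very ample line bundles on $X$. Let $Z$ be a closed subscheme of the total space of $\mathcal E$ which, locally on $X$, is the product of $X$ with a fixed subvariety of codimension $c<\dim X$ in the fiber. If $\sigma^{-1}(Z)$ is nonempty for a general section $\sigma$, then it is reduced and irreducible of codimension $c$.
\end{lemma}
\begin{proof}
Let $\mathbb V=H^0(X,\mathcal E)$ and $\mathcal W=\{(x,\sigma)\in X\times\mathbb V\mid\sigma(x)\in Z\}$. This is a bundle of affine spaces over $Z$, so it is a variety. Its generic fiber $\mathcal W_\eta$ over $\mathbb V$ is integral of dimension $\dim X-c\geq1$.

Sections of $\mathcal E$ take independent values at two distinct points. So the part of $\mathcal W\times_{\mathbb V}\mathcal W$ above the complement of the diagonal of $X\times X$ is a bundle of affine spaces over an open subset of $Z\times Z$. In particular it is irreducible. The scheme $\mathcal W_\eta\times_\eta\mathcal W_\eta$ is equidimensional, so its diagonal is nowhere dense. Hence it is irreducible. In characteristic zero this implies that $\mathcal W_\eta$ is geometrically integral, and the lemma follows.
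\end{proof}

In the next two lemmas, $C$, $P$, $q$ and $p_0$ are as in Section \ref{sec-rigid}.

\begin{lemma}\label{lem-fermat}
Let $(C',P')$ be a first-order deformation of $(C,P)$ on which every principal divisor supported on $P$ remains principal. Then the deformation is trivial.
\end{lemma}
\begin{proof}
The lifts of all line sections supported on $P$ are divisors of sections of one line bundle on $C'$. In particular $x,y,z$ lift to sections of this bundle. These lifts form a basis of its space of sections, and they embed $C'$ as a plane quartic $F'=0$. The other lifted sections are linear forms in them.

For each of the four points $p$ with $y=0$, the tangent line lifts to a linear form $\ell_p$ with divisor $4p'$. Modulo $\epsilon$, this form involves only $x$ and $z$. The sections $\prod_p\ell_p$ and $y^4$ have the same divisor. So $F'$ is a unit multiple of $\prod_p\ell_p-uy^4$, for some unit $u$. Hence the exponent of $y$ in each monomial of $F'$ is $0$, $1$ or $4$. The same holds for $x$ and for $z$. The only quartic monomials with this property are $x^4$, $y^4$ and $z^4$. After rescaling the coordinates, $C'$ is therefore the constant Fermat quartic.

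The twelve points cut out by the coordinate lines are then constant. The lift of the line $x+y=z$ passes through two constant points, so it is constant. Hence the lifts of $q$ and $\bar q$ are constant too.
\end{proof}

\begin{lemma}\label{lem-nontorsion}
The class of $q-p_0$ has infinite order.
\end{lemma}
\begin{proof}
In the chart $z=1$, the formula $(x,y)\mapsto(-x^2,xy^2)$ defines a map from $C$ to the elliptic curve $E: Y^2=X^3-X$. It sends $p_0$ to a point of order two. It sends $q$ to a point $\omega\in E(\Q(\sqrt{-7}))$ with $X(\omega)=(3-\sqrt{-7})/2$. It suffices to show that $\omega$ has infinite order.

Suppose not. Then $\omega+\bar\omega$ is a rational torsion point of $E$. Similarly, $\omega-\bar\omega$ gives a rational torsion point of the twist $Y^2=X^3-49X$. On both curves every rational torsion point is killed by $2$ \cite[Chapter I, Proposition 17]{Kob}. So $4\omega=0$. But the nonzero $4$-torsion points of $E$ have $X$-coordinates $0$, $\pm1$, $\pm\sqrt{-1}$ and $\pm1\pm\sqrt2$. This is a contradiction.
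\end{proof}

\end{document}
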